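\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\veps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{The inverse problem of quantitative recurrence:\\
recurrence rates versus isomorphism classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recurrence rate of a map $T$ of the unit interval at a point $z$ is
the lower limit of $n|T^nz-z|$. Boshernitzan and Delecroix proved that it
is almost everywhere at most $1/\sqrt5$ when $T$ preserves Lebesgue
measure. We show that there is no other restriction. Given any ergodic
automorphism of a non-atomic standard probability space and any measurable
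function $f$ with values in $[0,1/\sqrt5]$, we construct an isomorphic,
Lebesgue measure preserving map of the interval whose rate is $f$ almost
everywhere. Thus the gaps of Hurwitz and Markov disappear for ergodic
maps, and the constant $1/\sqrt5$ is attained in every ergodic
isomorphism class, Bernoulli shifts included.
\end{abstract}

\section{Introduction: The Question and Earlier Work}
\label{secintro}

Let $T$ be a measurable map of $[0,1)$ that preserves the Lebesgue
measure $\lambda$. By Poincar\'e's theorem almost every orbit comes back
arbitrarily close to its starting point. If $T$ is ergodic, Kac's theorem
\cite{kac} adds that the mean return time to an interval is the inverse
of its length. It is therefore natural to measure the quality of a return
by the product of time and distance, and to define the {\em recurrence
rate}
\begin{equation}
 r(T,z):=\liminf_{n\to\infty}\, n\,|T^nz-z| .
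 \label{rate}
\end{equation}

Boshernitzan \cite{bosh} proved that $r(T,z)\le1$ almost everywhere. The
best constant was found by Boshernitzan and Delecroix
\cite[Theorem 2]{bd}: for every such $T$,
\begin{equation}
 r(T,z)\le\gamma:=\frac1{\sqrt5}\qquad\mbox{for $\lambda$-almost every }z.
 \label{bdbound}
\end{equation}
For the rotation by an angle $\theta$ the rate is the lower limit of
$n\|n\theta\|$, with $\|\cdot\|$ the distance to the nearest integer, and
(\ref{bdbound}) is the theorem of Hurwitz. For rotations much more is
known \cite{cusick}. The value $\gamma$ occurs only for angles equivalent
to the golden mean, and no value occurs between $1/\sqrt8$ and $\gamma$.
The values above $1/3$ form the discrete sequence of Markov, while Hall's
theorem provides a whole interval of small values.

Two questions are left open by (\ref{bdbound}). The first asks which
values, or which functions, occur as the rate of an ergodic map. It is
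ergodicity that makes the question difficult, since a golden rotation of
a shorter invariant interval has any rate below $\gamma$ we wish.
Boshernitzan and Delecroix extended the gap of Hurwitz to the Lagrange
constants of interval exchanges, but not to the rate (\ref{rate}). The
possible values of the rate were studied by Shkredov \cite{shkr}.
Extending an example in \cite{bosh}, he obtained every constant in
$(0,1]$ on a space of unit Hausdorff length. His maps are adding
machines, and the metric is built to suit the constant, so that the
Euclidean case is not covered.

The second question asks which dynamics are compatible with slow
recurrence. Rotations and adding machines have discrete spectrum. At the
other extreme, exponential decay of correlations for Lipschitz
observables forces the rate to vanish \cite{paw1,paw2}. One might then
expect that mixing, or positive entropy, at least lowers the constant in
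(\ref{bdbound}).

In this paper we answer both questions. {\em Every measurable function
with values in $[0,\gamma]$ is a recurrence rate, in every isomorphism
class of ergodic automorphisms of a non-atomic standard probability
space.} This is Theorem \ref{main}. Together with (\ref{bdbound}) it
describes all possible pairs formed by such a class and a rate.

We keep the transformation fixed and construct the coordinate on its
phase space. The starting point is the theorem of Conze and Hansel
\cite{conze,hansel} that eigenvalues can be created by inducing. We then
rearrange orbits repeatedly, discarding small sets, in the spirit of the
theory of Kakutani equivalence \cite{orw}. Two more ideas have known
counterparts. A single set of small measure is made to act at many
scales, as in the strong sweeping out property \cite{sweep}. Moreover,
one of our recursions is a slowed form of Ar\i kan's polarization of the
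erasure channel \cite{arikan}.

\section{Definitions, Plan of the Paper and Outline of Results}
\label{secdefs}

A {\em system} $(\Omega,\mu,S)$ is an invertible, aperiodic, measure
preserving transformation of a standard probability space. An ergodic
automorphism of a non-atomic space is such a system. All sets and maps are
measurable, and null sets are neglected. If $h$ is a real function on a
set $A\subset\Omega$, we put
\begin{equation}
 r_S(h,\omega):=\liminf_{n\to\infty,\ S^n\omega\in A}
 n\,|h(S^n\omega)-h(\omega)|,\qquad \omega\in A .
\end{equation}
When $h$ is an isomorphism of $\Omega$ onto $[0,1)$, this is the rate of
$hSh^{-1}$ at $h(\omega)$.

Let $\TT=\mathbb{R}/\ZZ$, identified with $[0,1)$ when an order is needed,
and let $\alpha=(\sqrt5-1)/2$. We use the classical relations
\begin{equation}
 \liminf_{n\to\infty}n\|n\alpha\|=\gamma,\qquad
 n\|n\alpha\|\ge\tfrac13\quad(n\ge1).
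 \label{gold}
\end{equation}
The letter $q$, with or without indices, denotes a Fibonacci number. One
has $\|q\alpha\|\le1/q$, and any $q$ consecutive multiples of $\alpha$
come within $2/q$ of every point of $\TT$. We say that a system is {\em
over the rotation} if it is equipped with a function $y:\Omega\to\TT$
such that $y\circ S=y+\alpha$. The law of $y$ is then $\lambda$.

In Sect.~\ref{secgen} we describe how rates behave under changes of time
and of coordinate. Thanks to Kac's theorem, this reduces the problem to
systems over the rotation. There $y$ has the extremal rate, but in
general it does not separate points. Section \ref{secmoves} introduces
the {\em moves} by which we shall modify $y$, and shows that the errors
of moves acting at different scales do not add up.

The two kinds of moves that we need are presented in
Sect.~\ref{sectwo}. One lets the coordinate recognize a given set
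(Proposition \ref{sort}), and the other creates returns of prescribed
quality (Proposition \ref{close}). In Sect.~\ref{seccoord} we alternate
them to obtain the required coordinate on half of the space. The main
theorem follows in Sect.~\ref{secmain}. After the conclusions,
Sections \ref{secexch}, \ref{secsort} and \ref{secclose} contain the
probabilistic construction of the two moves.

\section{General Properties of Recurrence Rates}
\label{secgen}

Inducing shortens times by the same factor by which it enlarges measures.
The first lemma records this cancellation.

\begin{lemma}
Let $(\Omega_0,\mu_0,S_0)$ be an ergodic system and let $S$ be the map
induced on a set $\Omega$ of measure $\beta>0$. If $h$ is defined on
$A\subset\Omega$, then $r_{S_0}(\beta h,\omega)=r_S(h,\omega)$ for almost
every $\omega\in A$.
\label{time}
\end{lemma}
{\em Proof.} Let $t_k$ be the time of the $k$-th return of $\omega$ to
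$\Omega$. The times $n$ with $S_0^n\omega\in A$ are the $t_k$ with
$S^k\omega\in A$. By the theorems of Kac and Birkhoff,
$t_k/k\to1/\beta$. \qed

\begin{lemma}
Let $H$ be non-decreasing on $[0,1]$, let $z\in(0,1)$, and let
$z_n\in[0,1]$ be defined for infinitely many $n$. If $0<H'(z)<\infty$,
then
\[
 \liminf n|H(z_n)-H(z)|=H'(z)\,\liminf n|z_n-z| .
\]
If $H'(z)=\infty$ and the first lower limit is finite, the second is zero.
\label{space}
\end{lemma}
{\em Proof.} As $H$ is monotone and $H'(z)>0$, the quantity
$|H(z')-H(z)|$ is bounded below when $z'$ stays outside a neighborhood of
$z$. Only subsequences with $z_n\to z$ can therefore give a finite limit
on either side. Along these we use the definition of $H'(z)$. \qed

\medskip
The next lemma is a case of the theorem of Conze and Hansel
\cite{conze,hansel}. We give a proof of the form that we use.

\begin{lemma}
Every ergodic system $(\Omega_0,\mu_0,S_0)$ induces a system over the
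rotation on some set $\Omega$ with $\mu_0(\Omega)\ge1/2$.
\label{eigen}
\end{lemma}
{\em Proof.} Choose $M_j$ so that any $M_j$ consecutive multiples of
$\alpha$ come within $2^{-j}$ of every point. For $j\ge1$ we construct
decreasing sets $\Omega_j$, with induced maps $S_j$, and functions
$y_j:\Omega_j\to\TT$, such that
\[
 D_j:=\{y_j\circ S_j\ne y_j+\alpha\}\quad\mbox{satisfies}\quad
 \mu_0(D_j)\le2^{-j-1}/M_j .
\]
Take $\Omega_1=\Omega_0$. Cut the orbits after each visit to a set of
small positive measure, and let $y_1$ run through
$0,\alpha,2\alpha,\ldots$ on each piece.

Given $\Omega_j$ and $y_j$, choose $E\subset\Omega_j$ of small positive
measure. Cut the orbits of $S_j$ into {\em columns} after each visit to
$E$, and cut the columns into {\em runs} after each visit to $D_j$. Keep
the first run of each column, with $y_{j+1}=y_j$. Along the points kept
in the rest of the column, let $y_{j+1}$ advance by steps of $\alpha$. A
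later run is deleted if it has fewer than $M_j$ points. Otherwise we
delete fewer than $M_j$ of its initial points, so that
$\|y_{j+1}-y_j\|\le2^{-j}$ at the first point kept, and hence on the rest
of the run. The deleted set has measure at most
$M_j\mu_0(D_j)\le2^{-j-1}$. Each column contains at most one point of
$D_{j+1}$, so $\mu_0(D_{j+1})\le\mu_0(E)$, which is as small as we like.

Let $\Omega=\bigcap\Omega_j$, with induced map $S$, and $y=\lim y_j$. For
almost every $\omega\in\Omega$ and all large $j$ we have
$\omega\notin D_j$ and $S_j\omega=S\omega$. Hence
$y(S\omega)=y(\omega)+\alpha$. \qed

\section{Moves along Orbits and Their Concatenation}
\label{secmoves}

Let $(\Omega,\mu,S,y)$ be a system over the rotation, not necessarily
ergodic. A {\em move} is an injective map
\[
 \varphi:\dom\varphi\subset\Omega\to\Omega,\qquad
 \varphi(\omega)=S^{\kappa(\omega)}\omega,
\]
whose integer {\em exponent} $\kappa$ is bounded. A move preserves the
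measure of the subsets of its domain. Its {\em range} is
$\rho(\varphi)=\sup|\kappa|$, and its {\em displacement} is
$d(\varphi)=\sup\|\kappa\alpha\|=\sup\|y\circ\varphi-y\|$. Moves are
composed on their natural domains, and both quantities are subadditive
under composition. We write $\varphi(G)$ for
$\varphi(G\cap\dom\varphi)$.

It helps to picture a particle on each point, or {\em site}, of an orbit.
A move discards some particles and carries the others to new sites. A
particle keeps its original time, but takes the value of $y$ at its new
site as its position. For a function $x$ with values in $\TT$, and $n\ge1$,
set
\[
 Q_x(\omega,n):=n\,\|x(S^n\omega)-x(\omega)\|,
 \qquad Q_\varphi:=Q_{y\circ\varphi}.
\]
Inequalities for $Q$ are asserted wherever both values of the function are
defined. Given $g:\Omega\to[0,\gamma]$, we call $\varphi$ {\em
$(g,\veps)$-safe} if
\begin{equation}
 Q_\varphi(\omega,n)\ge\min\{n\|n\alpha\|,\,g(\omega)\}-\veps
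 \qquad\mbox{for all }n\ge1 .
 \label{safe}
\end{equation}
For $0<\veps\le1$ and $\rho\ge0$, fix an integer $N(\rho,\veps)\ge1$ such
that
\begin{equation}
 N(\rho,\veps)\ge4\rho/\veps,\qquad
 m\|m\alpha\|\ge\gamma-\veps/2\quad\mbox{for }m\ge N(\rho,\veps)/2 .
 \label{defN}
\end{equation}
Beyond this time, a move of range $\rho$ is forgotten.

\begin{lemma}
Let $\Phi$ have range at most $\rho$ and let $\psi$ be $(g,\veps')$-safe.
For $n\ge N(\rho,\veps)$,
\[
 Q_{\psi\Phi}(\omega,n)\ge g(\Phi\omega)-\veps-\veps',
 \qquad Q_\Phi(\omega,n)\ge\gamma-\veps .
\]
\label{forget}
\end{lemma}
{\em Proof.} Write $\Phi S^n\omega=S^m\Phi\omega$. Then
$|m-n|\le2\rho\le\veps n/2$, so that $m\ge n/2$ and $n/m\ge1-\veps/2$. By
(\ref{safe}) and (\ref{defN}),
$Q_\psi(\Phi\omega,m)\ge g(\Phi\omega)-\veps/2-\veps'$. The first claim
follows from $Q_{\psi\Phi}(\omega,n)=(n/m)\,Q_\psi(\Phi\omega,m)$. For
the second, take for $\psi$ the identity, which is $(\gamma,0)$-safe. \qed

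\begin{lemma}
Let $\psi_0,\psi_1,\ldots$ be a finite or infinite sequence of moves,
where $\psi_i$ is $(g_i,\veps_i)$-safe and
$1\ge\veps_0\ge\veps_1\ge\cdots>0$. Put $\Phi_0=\mathrm{id}$ and
$\Phi_i=\psi_{i-1}\cdots\psi_0$. Let $1=N_0<N_1<\cdots$ satisfy
\begin{equation}
 N_i\ge N(\rho(\Phi_i),\veps_i),\qquad
 d(\psi_i)\le2^{-i-1}\veps_i/N_i\qquad(i\ge1).
 \label{sep}
\end{equation}
Let $x$ be the last term, or the limit, of the sequence $y\circ\Phi_i$,
on the intersection of the domains. Then for $N_i\le n<N_{i+1}$, with no
upper restriction on $n$ if $\psi_i$ is the last move,
\[
 Q_x(\omega,n)\ge\min\{n\|n\alpha\|,\,g_i(\Phi_i\omega)\}-3\veps_i .
\]
\label{concat}
\end{lemma}
{\em Proof.} The inequality holds for $Q_{\Phi_{i+1}}$ with $2\veps_i$ in
place of $3\veps_i$: by (\ref{safe}) if $i=0$, and by Lemma \ref{forget}
otherwise. The later moves change $Q$ by at most
$2n\sum_{l>i}d(\psi_l)\le\sum_{l>i}2^{-l}\veps_l\le\veps_i$. \qed

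\medskip
Condition (\ref{sep}) can always be met by taking each displacement small
enough in terms of the preceding moves.

\section{Sorting Moves versus Moves Creating Close Returns}
\label{sectwo}

In this section and in the next, $(\Omega,\mu,S,y)$ is an {\em ergodic}
system over the rotation. The first proposition says that an arbitrarily
small, safe change of position suffices to separate any set from its
complement.

\begin{proposition}
Let $G\subset\Omega$ and $\veps,\delta>0$. There are a
$(\gamma,\veps)$-safe move $\varphi$ with $d(\varphi)\le\delta$ and a
finite union of arcs $G^*\subset\TT$ such that
\begin{equation}
 \mu\{\omega\in\dom\varphi:\ \one_G(\omega)=\one_{G^*}(y(\varphi\omega))\}
 \ge1-\veps .
 \label{sorted}
\end{equation}
\label{sort}
\end{proposition}
{\em Proof.} This is the content of Sect.~\ref{secsort}.

\medskip
The sets $\varphi(G)$ and $y^{-1}G^*$ agree on the image of the set in
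(\ref{sorted}). Consequently
\begin{equation}
 \mu(\varphi(G)\,\triangle\,y^{-1}G^*)\le\veps,\qquad
 \lambda(G^*)\le\mu(G)+\veps .
 \label{sorted2}
\end{equation}
The second proposition makes the bound (\ref{safe}) almost an equality at
some large time.

\begin{proposition}
Let $G\subset\Omega$, $g:\Omega\to[0,\gamma]$, $\veps,\delta>0$ and
$N\ge1$. There are a $(g,\veps)$-safe move $\varphi$ with
$d(\varphi)\le\delta$, an integer $M$, and a set $Z\subset\dom\varphi$
with $\mu(Z)\ge1-\veps$, such that every $\omega\in Z\cap G$ has a time
$n\in[N,M]$ with
\[
 S^n\omega\in G\cap\dom\varphi,\qquad
 Q_\varphi(\omega,n)\le g(\omega)+\veps .
\]
\label{close}
\end{proposition}
{\em Proof.} This is the content of Sect.~\ref{secclose}.

\section{A Coordinate on Half of the Space}
\label{seccoord}

\begin{proposition}
Let $f:[0,1)\to[0,\gamma]$ be measurable. There are a set
$A\subset\Omega$ with $\mu(A)\ge1/2$ and an isomorphism $h$ of $(A,\mu)$
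onto $([0,\mu(A)),\lambda)$ such that $r_S(h,\omega)=f(h(\omega))$ for
almost every $\omega\in A$.
\label{half}
\end{proposition}
{\em Proof.} Put $\veps_j=2^{-j-2}$ for $j\ge0$. Choose continuous
functions $f_j:[0,1]\to[0,\gamma]$ that converge to $f$ almost
everywhere. Fix a countable dense family in the measure algebra of
$\Omega$, containing $\Omega$ itself. List it as $B_0,B_2,B_4,\ldots$,
each member appearing infinitely often.

We construct moves $\psi_j$ inductively, in the notation of Lemma
\ref{concat}. Once $\Phi_j$ is known, choose $N_j$ as in that lemma and
set
\[
 A_j=\dom\Phi_j,\qquad x_j=y\circ\Phi_j,\qquad
 h_j(\omega)=\mu\{\omega'\in A_j:\ x_j(\omega')<x_j(\omega)\}.
\]
We then apply one of the two propositions with $\veps=\delta=\eta_j$.
\begin{itemize}
\item For even $j$ we apply Proposition \ref{sort} to $G=\Phi_j(B_j)$.
This gives $\psi_j$ and $G_j^*$, and we put $g_j=\gamma$.
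\item For odd $j$ we apply Proposition \ref{close} to $G=\Phi_j(A_j)$,
with $N=N_j$ and with $g_j(\Phi_j\omega)=f_j(h_j(\omega))$, extended by
$\gamma$ outside $G$. This gives $\psi_j$ and $M_j$.
\end{itemize}
The tolerance $\eta_j\le\veps_j$ is chosen so small that
\begin{itemize}
\item[(i)] $|f_j(t)-f_j(t')|\le\veps_j$ whenever $|t-t'|\le14\eta_j$;
\item[(ii)] if $j\ge1$, then $\eta_j\le\eta_{j-1}/2$ and
$\eta_j\le2^{-j-1}\veps_j/N_j$;
\item[(iii)] if $j$ is odd, the points within $2\eta_j$ of an endpoint of
$G_{j-1}^*$ have measure at most $\veps_j$;
\item[(iv)] if $j\ge2$ is even, then $M_{j-1}\eta_j\le\veps_j$.
\end{itemize}
Let $A=\bigcap A_j$ and $x=\lim x_j$. Then
\begin{equation}
 \mu(A_j\setminus A)\le2\eta_j,\qquad \|x-x_j\|\le2\eta_j\ \mbox{ on }A,
 \label{tails}
\end{equation}
and in particular $\mu(A)\ge1/2$. The image of $\mu|_A$ under $x_j$ is at
most $\lambda$. The same holds in the limit, so the image of $\mu|_A$
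under $x$ has a density $\zeta\le1$.

Let us identify the map $x$. For even $j$, (\ref{sorted}) and (iii) show
that $\one_{B_j}=\one_{G_j^*}\circ x$ on $A$, outside a set of measure
$2\veps_j$. So $x$ generates the sigma algebra of $A$, and it is
injective outside a null set. When $B_j=\Omega$, the same fact gives
$\int_{G_j^*}\zeta\ge\mu(A)-2\veps_j$, while (\ref{sorted2}) and
(\ref{tails}) give $\lambda(G_j^*)\le\mu(A)+3\veps_j$. Therefore
\[
 \int|\zeta-\one_{G_j^*}|\,d\lambda
 =\mu(A)+\lambda(G_j^*)-2\int_{G_j^*}\zeta\,d\lambda\le7\veps_j .
\]
It follows that $\zeta$ is the indicator of a set $Y$, and that $x$ is an
isomorphism of $A$ onto $Y$. We close the gaps of $Y$ by putting
\[
 H(z)=\lambda(Y\cap[0,z)),\qquad
 h(\omega)=H(x(\omega))=\mu\{\omega'\in A:\ x(\omega')<x(\omega)\}.
\]
This is an isomorphism of $A$ onto $[0,\mu(A))$. Since $H'=1$ almost
everywhere on $Y$, Lemma \ref{space} gives
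\begin{equation}
 r_S(h,\omega)=\liminf_{n\to\infty,\ S^n\omega\in A}Q_x(\omega,n)
 \qquad\mbox{for almost every }\omega\in A .
 \label{rq}
\end{equation}

Suppose that $\|x(\omega)\|>2\eta_j$. The sets defining $h_j(\omega)$ and
$h(\omega)$ can differ only at points $\omega'$ of $A_j\setminus A$, at
points with $\|x(\omega')\|\le2\eta_j$, and at points with
$|x(\omega')-x(\omega)|\le4\eta_j$. Hence
$|h_j(\omega)-h(\omega)|\le14\eta_j$, and by (i)
\begin{equation}
 f_j(h_j(\omega))\to f(h(\omega))\qquad
 \mbox{for almost every }\omega\in A .
 \label{fconv}
\end{equation}
Lemma \ref{concat}, which applies by (ii), now shows with (\ref{gold})
and (\ref{fconv}) that the lower limit in (\ref{rq}) is at least
$f(h(\omega))$.

For the opposite inequality let $j$ be odd. By Proposition \ref{close},
each $\omega\in A$ outside a set of measure $\eta_j$ has a partner
$\omega'\in A_{j+1}$ and a time $m\in[N_j,M_j]$ such that
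\[
 \Phi_j\omega'=S^m\Phi_j\omega,\qquad
 m\,\|x_{j+1}(\omega')-x_{j+1}(\omega)\|\le f_j(h_j(\omega))+\eta_j .
\]
The points $\omega$ for which $S^m\Phi_j\omega$ lies in
$\Phi_j(A_{j+1}\setminus A)$ for some $1\le m\le M_j$ have measure at
most $2M_j\eta_{j+1}\le2\veps_{j+1}$. By the Borel--Cantelli lemma,
almost every $\omega\in A$ thus has a partner in $A$ for all large odd
$j$. For this partner, (\ref{tails}) and (iv) give
\[
 m\,\|x(\omega')-x(\omega)\|\le f_j(h_j(\omega))+\eta_j+4\veps_{j+1}.
\]
Finally, $\omega'=S^n\omega$ with $|n-m|\le2\rho(\Phi_j)\le\veps_jm$. So
$n\to\infty$ and $n/m\to1$ as $j\to\infty$, and the lower limit in
(\ref{rq}) is at most $f(h(\omega))$. \qed

\section{Putting the Pieces Together: Main Theorem and Comments}
\label{secmain}

\begin{theorem}
Let $S_0$ be an ergodic automorphism of a non-atomic standard probability
space $(\Omega_0,\mu_0)$, and let $f:[0,1)\to[0,\infty]$ be measurable.
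The following are equivalent.
\begin{itemize}
\item[(a)] There is a Lebesgue measure preserving map $T$ of $[0,1)$,
isomorphic to $S_0$, such that
\[
 \liminf_{n\to\infty}\,n\,|T^nz-z|=f(z)\qquad\mbox{for almost every }z .
\]
\item[(b)] $f\le1/\sqrt5$ almost everywhere.
\end{itemize}
\label{main}
\end{theorem}
{\em Proof.} That (a) implies (b) is the bound (\ref{bdbound}). Assume
(b). We construct an isomorphism $h_0:\Omega_0\to[0,1)$ piece by piece.
Suppose that $h_0$ already maps a set of measure $a<1$ onto $[0,a)$.
Apply Lemma \ref{eigen} to the map induced on the complement of this set.
We obtain a system over the rotation, induced by $S_0$ on a set $\Omega$
of measure $\beta\ge(1-a)/2$. Proposition \ref{half}, applied to the
function $t\mapsto f(a+\beta t)$, gives $A\subset\Omega$ and $h$. Put
$h_0=a+\beta h$ on $A$. This maps $A$ isomorphically onto
$[a,a+\mu_0(A))$, and by Lemma \ref{time}
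\[
 r_{S_0}(h_0|_A,\omega)=f(h_0(\omega))
 \qquad\mbox{for almost every }\omega\in A .
\]
Each step uses at least a quarter of the remaining measure, so the pieces
exhaust $\Omega_0$. Let $T=h_0S_0h_0^{-1}$. Almost every $z$ is interior
to one of the intervals just constructed. Visits to the other intervals
stay at a positive distance from $z$ and do not affect the lower limit.
Hence $r(T,z)=f(z)$. \qed

\medskip
Taking $f$ constant, we see that the rates of ergodic maps fill the
interval $[0,1/\sqrt5]$. The discrete part of the classical spectrum is
therefore lost, even among maps isomorphic to the golden rotation itself.
Taking $f=1/\sqrt5$, we see that the constant in (\ref{bdbound}) cannot be
lowered by assuming weak mixing, mixing, positive entropy or the
Bernoulli property. Taking $f=\gamma\one_E$, we see that the set where
the rate vanishes can be any measurable set. Thus no such property
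implies a zero--one law for it.

The theorem also settles the case of an arbitrary continuous invariant
measure on the interval.

\begin{corollary}
Let $\nu$ be a non-atomic Borel probability measure on $[0,1)$, with
distribution function $H$, and let $S_0$ be as in Theorem \ref{main}. A
measurable $f\ge0$ is $\nu$-almost everywhere the rate of a
$\nu$-preserving map isomorphic to $S_0$ if and only if
$f\le1/(\sqrt5\,H')$ holds $\nu$-almost everywhere, with $1/\infty=0$.
\end{corollary}
{\em Proof.} The function $H$ is an isomorphism from $\nu$ to $\lambda$,
and $H'$ exists in $(0,\infty]$ at $\nu$-almost every point. Let $T$
preserve $\nu$ and put $\hat T=HTH^{-1}$. By Lemma \ref{space} and
(\ref{bdbound}), $r(T,z)=r(\hat T,H(z))/H'(z)$ for $\nu$-almost every
$z$. Both implications now follow from Theorem \ref{main}. \qed

\section{Conclusions}
\label{secconcl}

For measurable ergodic automorphisms of the interval, the inequality of
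Boshernitzan and Delecroix is the only constraint on the recurrence rate.
The rate, in turn, carries no information on the isomorphism class. Any
theorem giving a gap, or faster recurrence, for such maps must therefore
use a hypothesis that ties the map to the metric.

Our maps are only measurable, and we say nothing about continuous or
piecewise smooth ones. Nor do we determine the best constant in dimension
two or more, a problem raised in \cite{bd}. Both the value $1/\sqrt5$ and
the closing of the gaps in Sect.~\ref{seccoord} are one-dimensional.

It remains to construct the moves of Sect.~\ref{sectwo}.

\section{Random Moves and Exchanges}
\label{secexch}

From now on $(\Omega,\mu,S,y)$ is an ergodic system over the rotation.
Let $\tau$ be an invertible measure preserving map of an auxiliary
standard probability space $(\Xi,\mathbf P)$. The product
$\tilde S=S\times\tau$, with the measure $\tilde\mu=\mu\times\mathbf P$,
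is again a system over the rotation. We call its moves {\em random moves}.
The auxiliary randomness can be removed at the end.

\begin{lemma}
Let $\tilde\varphi$ be a $(g,\veps)$-safe random move with exponent
$\tilde\kappa$, where $g$ depends on $\omega$ only and $0<\veps\le1$. Let
$\tilde Z\subset\Omega\times\Xi$ and let $M\ge0$ be an integer. There are
a $(g,\veps)$-safe move $\varphi$ of $\Omega$, with exponent $\kappa$ and
$d(\varphi)\le d(\tilde\varphi)$, and a set $Z$ with
$\mu(Z)\ge\tilde\mu(\tilde Z)-\veps$, having the following property. For
each $\omega\in Z$ there is $\xi$ such that $(\omega,\xi)\in\tilde Z$
and, for $0\le n\le M$, the exponent $\kappa(S^n\omega)$ is defined and
equals $\tilde\kappa(\tilde S^n(\omega,\xi))$ whenever the latter is
defined.
\label{derand}
\end{lemma}
{\em Proof.} Let $N=\max\{M,N(\rho(\tilde\varphi),\veps)\}$. By Rokhlin's
lemma \cite{petersen} there is a tower $E,SE,\ldots,S^{L-1}E$ whose levels
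$N\le k<L-2N$ have total measure at least $1-\veps$. For $\xi_0\in\Xi$
put
\[
 Z=\bigcup_{N\le k<L-2N}\{\omega\in S^kE:\ (\omega,\tau^k\xi_0)\in\tilde Z\}.
\]
The mean of $\mu(Z)$ over $\xi_0$ is at least
$\tilde\mu(\tilde Z)-\veps$. Fix a typical $\xi_0$ for which $\mu(Z)$ is
at least its mean. On the levels $N\le k<L-N$ put
$\kappa(\omega)=\tilde\kappa(\omega,\tau^k\xi_0)$, where this is defined.

As $N\ge\rho(\tilde\varphi)$, each column of the tower is mapped
injectively into itself. Two points in the same column inherit
(\ref{safe}) from $\tilde\varphi$. Two points of the domain in different
columns of an orbit are at least $N$ steps apart, and for them
(\ref{safe}) follows from Lemma \ref{forget}. For $\omega\in Z\cap S^kE$
take $\xi=\tau^k\xi_0$. \qed

\medskip
We now describe the basic random move. Fix $0<\veps\le1/10$ and $b\ge1$,
and set
\begin{equation}
 K=4b/\veps,\qquad p=\veps^{48K^2},\qquad
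 F(q,t)=\{m\in\ZZ:\ |m|\le tq,\ \|m\alpha\|\le t/q\}.
 \label{consts}
\end{equation}
We identify the sites of the orbit of $(\omega,\xi)$ with $\ZZ$. Let $\xi$
contain a sequence of independent marks, shifted by $\tau$, which declare
each site {\em closed} with probability $\veps$ and {\em open} otherwise.
Let $U\subset\Omega\times\Xi$ be the set of open sites. All the rules
given below commute with translations of $\ZZ$, and so define random
moves.

A {\em pattern} of scale $q$ is a finite set $P\subset\ZZ$ with $\min P=0$
and $P-P\subset F(q,b)$. It {\em occurs} at $s$ if the sites of $s+P$ are
open and all other sites of $s+P+F(q,K)$ are closed. The set $s+P$ is then
an {\em island}. An {\em exchange} of scale $q$ is a bijection of $U$ that
maps each island of scale $q$ onto itself and fixes the other open sites.
Its range is at most $bq$ and its displacement is at most $b/q$.

\begin{lemma}
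\begin{itemize}
\item[(i)] Two islands of the same scale are equal or disjoint.
\item[(ii)] Distinct sites of $s+P+F(q,K)$ are at least $q/(12K)$ apart.
Given that $s$ is open, $P$ occurs at $s$ with probability at least $p$.
\item[(iii)] If $q$ is large enough in terms of $\veps$, every exchange of
scale $q$ satisfies (\ref{safe}), with $g=\gamma$, for all pairs of open
sites that do not lie in a common island.
\end{itemize}
\label{exch}
\end{lemma}
{\em Proof.} An island containing the site $t$ is exactly the set of open
sites in $t+F(q,K)$. This gives (i).

We have $P+F(q,K)\subset F(q,2K)$. A non-zero difference $m$ of elements
of this set has $\|m\alpha\|\le4K/q$, so $|m|\ge q/(12K)$ by
(\ref{gold}). The set thus has at most $48K^2+1$ elements. Each site
other than $s$ has the required mark with probability at least $\veps$,
and (ii) follows.

For (iii), consider open sites $t$ and $t+n$, and let $m$ be the
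difference of their images. We must bound $n\|m\alpha\|$ from below. If
both sites are fixed, then $m=n$. Otherwise one of them lies in an island
that does not contain the other, so $n\notin F(q,K)$. Moreover
$m-n\in F(q,2b)$, and $2b/K=\veps/2$. If $\|n\alpha\|>K/q$, then
\[
 n\|m\alpha\|\ge(1-\veps/2)\,n\|n\alpha\|
 \ge\min\{n\|n\alpha\|,\gamma\}-\veps .
\]
If $n>Kq$, then $m\ge q$ and $n\ge(1-\veps/2)m$. For large $q$ we have
$m\|m\alpha\|\ge\gamma-\veps/2$, whence $n\|m\alpha\|\ge\gamma-\veps$.
\qed

\medskip
It is essential that $p$ does not depend on $q$. The closed sites are
discarded only once, and yet they allow a fixed proportion of the
particles to be exchanged at each of arbitrarily many scales.

\section{Proof of Proposition \ref{sort} on Sorting Moves}
\label{secsort}

We may assume that $\veps\le1/10$ and $\delta<1$, and it suffices to prove
the statement with $10\veps$ in place of $\veps$. Take $b=1$ in
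(\ref{consts}), fix an integer $J>2/(p\veps)^2$, and put
$\eta=3^{-J}\veps$.

\subsection{Part a, in which long blocks are shifted at random.}

Let $B=\{0\le k<M:\ \|k\alpha\|<\delta/2\}$ and define
\[
 a_0(\omega)=\frac1{|B|}\sum_{k\in B}\one_G(S^{-k}\omega),\qquad
 u_0(z)=\frac1\delta\,\mu\bigl(G\cap\{\|y-z\|<\delta/2\}\bigr).
\]
The condition on $k$ says that $y(S^{-k}\omega)$ lies within $\delta/2$
of $y(\omega)$, and $|B|/M\to\delta$ as $M\to\infty$. Apply the ergodic
theorem to the sets $G\cap y^{-1}I$, for arcs $I$ with rational
endpoints, and approximate any other arc from inside and outside. This
gives $a_0\to u_0\circ y$ almost everywhere. Fix $M$ so that
$\|a_0-u_0\circ y\|_{L^1}\le\eta$.

Let $L$ be an integer with $L\ge2N(M,\veps)/\veps$. Independently of the
marks, let $\xi$ contain a partition of $\ZZ$ into blocks of length $L$,
with uniformly distributed phase. To each block it also assigns an
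independent, uniformly distributed {\em shift} $k\in B$. The move $\psi_0$
discards the first and the last $N(M,\veps)$ particles of each block and
translates the others by the shift of the block. It then discards those
that land on closed sites.

Particles stay in their blocks, so $\psi_0$ is injective. Its domain has
measure at least $1-2\veps$, and $d(\psi_0)\le\delta/2$. It is
$(\gamma,\veps)$-safe, because differences within a block are unchanged
and Lemma \ref{forget} applies to pairs from different blocks.

Give to each open site $t$ the {\em label} $\one_G(S^{t-k}\omega)$, where
$k$ is the shift of its block. If a particle has been brought to $t$, the
label tells whether it belongs to $G$. Given $\omega$, the phase, and the
fact that $t$ is open, the label equals one with probability
$a_0(S^t\omega)$.

\subsection{Part b, in which neighbors are exchanged according to their
labels.}

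We define exchanges $\psi_1,\ldots,\psi_J$, which carry the labels along.
Their scales $q_1<\cdots<q_J$ are chosen one after the other, each large
enough to meet the finitely many conditions stated below. To begin with,
we require that Lemma \ref{exch}(iii) apply, that
$1/q_i\le2^{-i-1}\delta$, and that (\ref{sep}) hold with all
$\veps_i=\veps$.

Let $\theta_i\in(-1/2,1/2)$ represent $q_i\alpha$. Taking every second
arc of length $|\theta_i|$, we find a set $C_i\subset\TT$ that is disjoint
from $C_i+\theta_i$, and such that these two sets cover all but measure
$2|\theta_i|$. The exchange $\psi_i$ swaps the sites $s$ and $s+q_i$ when
the following three conditions hold: the pattern $\{0,q_i\}$ occurs at
$s$; $y(S^s\omega)\in C_i$; the current labels of $s$ and $s+q_i$ are $0$
and $1$, in this order. A swap does not alter the distance between the two
positions, so $\psi_i$ is $(\gamma,\veps)$-safe by Lemma \ref{exch}.

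Fix $\omega$ and the phase. Put $R_0=L$ and $R_i=R_{i-1}+3Kq_i$. After
$\psi_i$, the label of an open site $t$ is determined by the marks in the
window $[t-R_i,t+R_i]$ and by the shifts of the blocks contained in it. We
require
\begin{equation}
 q_i>24KR_{i-1}.
 \label{far}
\end{equation}
By Lemma \ref{exch}(ii), the windows of radius $R_{i-1}$ around the sites
that decide an occurrence at $s$ are then disjoint. So, given this
occurrence, the labels of $s$ and $s+q_i$ before $\psi_i$ are independent,
and each has the law it would have given only that its own site is open.

Let $a_i(\omega)$ be the probability that site $0$ has label one after
$\psi_i$, given that it is open. Let $p_i\in[p,1]$ be the probability that
$\{0,q_i\}$ occurs at $0$, given that $0$ is open. The same number is the
conditional probability of an occurrence at $-q_i$. Writing $a=a_{i-1}$,
we obtain
\begin{equation}
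 a_i=a+p_i\,(\one_{C_i}\circ y)\,(1-a)\,(a\circ S^{q_i})
 -p_i\,(\one_{C_i+\theta_i}\circ y)\,a\,(1-a\circ S^{-q_i}).
 \label{reca}
\end{equation}
By induction, this also shows that $a_i$ does not depend on the phase.

\subsection{Part c, in which the probabilities polarize.}

We compare (\ref{reca}) with a recursion on the circle. Put
$\chi_i=\one_{C_i}-\one_{C_i+\theta_i}$ and
\begin{equation}
 u_i=u_{i-1}+p_i\,\chi_i\,u_{i-1}(1-u_{i-1}).
 \label{recu}
\end{equation}
These functions take values in $[0,1]$. Since $u_{i-1}$ is known before
$q_i$ is chosen, we may require that
$w_i:=\|u_{i-1}(\cdot+\theta_i)-u_{i-1}\|_{L^1}$ satisfy
\begin{equation}
 w_i\le\eta,\qquad 2w_i+2|\theta_i|\le p^2\veps^2/2 .
 \label{smallw}
\end{equation}
The expressions $a+p_i(1-a)a'$ and $a-p_ia(1-a')$ are $1$-Lipschitz in
each of $a,a'\in[0,1]$. So the errors $e_i=\|a_i-u_i\circ y\|_{L^1}$ obey
$e_i\le3e_{i-1}+2w_i$. Thus $e_i+\eta\le3(e_{i-1}+\eta)$, and
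$e_0\le\eta$ gives
\begin{equation}
 e_i\le2\veps\qquad(0\le i\le J).
 \label{erra}
\end{equation}

Next let $V_i=\int u_i(1-u_i)\,d\lambda$. Squaring (\ref{recu}), with
$u=u_{i-1}$, we get
\[
 \int u_i^2-\int u^2
 =2p_i\int\chi_i\,u^2(1-u)+p_i^2\int\chi_i^2\,u^2(1-u)^2 .
\]
The function $t^2(1-t)$ is $1$-Lipschitz on $[0,1]$, so the first integral
on the right has modulus at most $w_i$. By the Cauchy--Schwarz inequality
the second is at least $V_{i-1}^2-2|\theta_i|$. With (\ref{smallw}),
\[
 \int u_i^2-\int u_{i-1}^2\ge p^2V_{i-1}^2-p^2\veps^2/2 .
\]
The left sides add up to at most one. By the choice of $J$, there is
therefore an index $j<J$ with $V_j\le\veps$.

\subsection{Part d, in which the label is read from the position.}

Let $\tilde\varphi=\psi_j\cdots\psi_0$. It has displacement at most
$\delta$, and it is $(\gamma,3\veps)$-safe by Lemma \ref{concat}. Since
$\min\{u,1-u\}\le2u(1-u)$, the function $u_j$ is within $2\veps$ in $L^1$
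of the indicator of $\{u_j>1/2\}$. Hence there is a finite union of arcs
$G^*$ with $\|u_j-\one_{G^*}\|_{L^1}\le3\veps$. By (\ref{erra}), the open
sites whose final label differs from $\one_{G^*}\circ y$ have measure at
most
\[
 \|a_j-\one_{G^*}\circ y\|_{L^1}\le5\veps .
\]
Labels travel with the particles and $\tilde\varphi$ preserves measure. So
the set $\tilde Z$ of $(\omega,\xi)\in\dom\tilde\varphi$ with
$\one_G(\omega)=\one_{G^*}(y(\tilde\varphi(\omega,\xi)))$ has measure at
least $1-7\veps$. Lemma \ref{derand}, with $3\veps$ in place of $\veps$,
gives a move of $\Omega$ that satisfies (\ref{sorted}) with $10\veps$.
\qed

\section{Proof of Proposition \ref{close} on Close Returns}
\label{secclose}

Again let $\veps\le1/10$. We prove the statement with $11\veps$ in place
of $\veps$. Take $b=5/\veps$ in (\ref{consts}) and fix $J$ with
$(1-p)^J\le\veps$. The only random data are now the marks.

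\subsection{Part a, in which a return of given quality is built from three
sites.}

For each $q$ and each $c\in[0,\gamma]$ there is an integer $m$ with
\begin{equation}
 q<m\le bq,\qquad \bigl|\,q\|m\alpha\|-c\,\bigr|\le\veps .
 \label{choosem}
\end{equation}
Indeed, take a Fibonacci number $q'\in[2q/\veps,4q/\veps]$. One of the
multiples $m\alpha$ with $q<m\le q+q'$ lies within $2/q'\le\veps/q$ of
$c/q$. Let $m(q,c)$ be the least solution of (\ref{choosem}). Both
$\|q\alpha\|$ and $\|m\alpha\|$ are at most $1/q$, so $\{0,q,m(q,c)\}$ is a
pattern of scale $q$.

Apply Proposition \ref{sort} to $G$, with accuracy $\veps/J$ and
displacement $\delta/2$. This gives a move of $\Omega$ and a set $G^*$.
Let $\psi_0$ be this move, followed by the removal of the particles that
land on closed sites. Its domain has measure at least $1-2\veps$. Choose
$0<\delta'\le\delta/2$ so that the points within $\delta'$ of an endpoint
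of $G^*$ have measure at most $\veps/J$.

For $1\le i\le J$ put $\Phi_i=\psi_{i-1}\cdots\psi_0$, and define an
exchange $\psi_i$ of scale $q_i$ as follows. Suppose that, after $\Phi_i$,
the site $s$ holds a particle. Let $c$ be the value of $g$ at the original
site of this particle, and let $m=m(q_i,c)$. If $\{0,q_i,m\}$ occurs at
$s$, we swap the sites $s+q_i$ and $s+m$, and we say that the particle is
{\em served} at stage $i$. These swaps are disjoint by Lemma
\ref{exch}(i), since $s$ is the first site of its island.

Let $g_i(s)=c$ at occupied sites and $g_i=\gamma$ elsewhere. In an island
where a swap takes place, the pair $(s,s+q_i)$ has
$Q_{\psi_i}=q_i\|m\alpha\|\ge c-\veps$. The pair $(s,s+m)$ has
$Q_{\psi_i}=m\|q_i\alpha\|\ge q_i\|q_i\alpha\|\ge\gamma-\veps$, for large
$q_i$. The third pair keeps its distance. By Lemma \ref{exch}(iii),
$\psi_i$ is $(g_i,\veps)$-safe.

All our rules have finite range. So there is a number $R_{i-1}$, known
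before $q_i$ is chosen, with the following property. Given $\omega$, a
particle brought by $\psi_0$ to $t$ stays within $R_{i-1}$ of $t$ during
the stages before $i$, and its history in these stages is determined by
the marks within $R_{i-1}$ of $t$. We let the scales grow so fast that
(\ref{far}) holds, that (\ref{sep}) holds with all $\veps_i=\veps$, and
that
\begin{equation}
 q_1\ge2N,\qquad \sum_{l\ge1}\frac b{q_l}\le\delta',\qquad
 2\rho(\Phi_i)\le\veps q_i,\qquad
 \sum_{l>i}\frac{2b}{q_l}\le\frac\veps{q_i}.
 \label{growth}
\end{equation}
Then $\tilde\varphi=\psi_J\cdots\psi_0$ has the same domain as $\psi_0$
and displacement at most $\delta$. It is $(g,3\veps)$-safe by Lemma
\ref{concat}.

\subsection{Part b, in which almost all particles are served.}

Fix $\omega$ and follow a particle that $\psi_0$ brings to the open site
$t$. Condition on the marks within $R_{i-1}$ of $t$. They determine its
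site $s$ before stage $i$, and whether it has been served already. By
(\ref{far}) and Lemma \ref{exch}(ii), the other sites that decide the
occurrence at $s$ are more than $2R_{i-1}$ from $s$. Their marks are
therefore independent of the conditioning, and the particle is served at
stage $i$ with conditional probability at least $p$. The particles of
$\dom\tilde\varphi$ that are never served have measure at most
$(1-p)^J\le\veps$.

\subsection{Part c, in which the partner is found in $G$.}

Let $W_i=\Phi_i(G\times\Xi)\subset U$ be the set of sites that hold a
particle of $G$ before stage $i$. By (\ref{sorted2}), $W_1$ differs from
$U\cap y^{-1}G^*$ by measure at most $\veps/J$. The exchanges are measure
preserving bijections of $U$, with total displacement at most $\delta'$.
By the choice of $\delta'$,
\[
 \tilde\mu\bigl(W_i\,\triangle\,(U\cap y^{-1}G^*)\bigr)\le2\veps/J .
\]
Since also $\|q_i\alpha\|\le\delta'$, the sites $s\in W_i$ with
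$s+q_i\in U\setminus W_i$ have measure at most $5\veps/J$. Summing over $i$
and using Part b, we find a set $\tilde Z\subset\dom\tilde\varphi$ of
measure at least $1-8\veps$ with the following property. If
$(\omega,\xi)\in\tilde Z$ and $\omega\in G$, then this particle is served
at some stage $i$, at a site $s$ such that $s+q_i$ holds a particle of
$G$.

Let $\tilde S^n(\omega,\xi)$ be this second particle. It belongs to
$\dom\tilde\varphi$. By (\ref{growth}) we have $|n-q_i|\le\veps q_i$, so
$N\le n\le M:=2q_J$. After stage $i$ the two positions are at distance
$\|m\alpha\|\le(g(\omega)+\veps)/q_i$, and the later stages change this
distance by at most $\veps/q_i$. Therefore
\[
 Q_{\tilde\varphi}((\omega,\xi),n)\le(1+\veps)(g(\omega)+2\veps)
 \le g(\omega)+4\veps .
\]
This inequality involves only the exponents of $\tilde\varphi$ at the
times $0$ and $n\le M$. Lemma \ref{derand}, with $3\veps$ in place of
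$\veps$, transfers it to a $(g,3\veps)$-safe move of $\Omega$ and a set
$Z$ of measure at least $1-11\veps$. \qed

\end{document}
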